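\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{remarks}{\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{GAUSSIAN FLUCTUATIONS OF THE BLOCK COUNTING PROCESS AND THE
FIXATION LINE OF ARBITRARY EXCHANGEABLE COALESCENTS}

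\begin{abstract}
Gaiser and M\"ohle found the first-order limits of the block counting process
and the fixation line of exchangeable coalescents with dust. We remove the
dust assumption and determine the fluctuations. For every $\Xi$-coalescent,
conditionally on the reproduction events, the number of blocks satisfies a
local limit theorem with error $C/\sigma^2$ and is approximately normal in
total variation with error $C/\sigma$. Here $\sigma^2$ is an explicit
approximation to the conditional variance, $C$ is an absolute constant, and
both orders are optimal. The fixation line satisfies a Berry--Esseen bound of
optimal order. Both processes obey an invariance principle whenever the
corresponding variance diverges. With dust this yields functional central limit
theorems whose limits are Brownian motions, time-changed and scaled by the
frequency of singletons. Beta coalescents and Poisson--Dirichlet coalescents
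serve as examples.

\vspace{2mm}
\noindent Keywords: block counting process; dust; exchangeable coalescent;
fixation line; invariance principle; local limit theorem; Stein's method

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J90; 60F05.
Secondary 60F17; 60K37
\end{abstract}

\subsection{Introduction}\label{intro}
An exchangeable coalescent $\Pi=(\Pi_t)_{t\ge0}$ is a Markov process on the
partitions of $\nz:=\{1,2,\ldots\}$ whose blocks merge, possibly in several
groups at once. Its law is specified by a finite measure $\Xi$ on
\[
 \Delta:=\Big\{x=(x_r)_{r\in\nz}: x_1\ge x_2\ge\cdots\ge0,\
 |x|:=\sum_{r\ge1}x_r\le1\Big\},
\]
see Schweinsberg \cite{schweinsberg}. The $\Lambda$-coalescents of Pitman
\cite{pitman1} and Sagitov \cite{sagitov} correspond to measures carried by
$\{x_2=0\}$. Put $x_0:=1-|x|$, $(x,x):=\sum_{r\ge1}x_r^2$,
$\Delta^*:=\{x\in\Delta:x_0=0\}$ and $\kappa:=\Xi(\{0\})$, and let
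$\nu(\dd x):=\Xi(\dd x)/(x,x)$ on $\Delta\setminus\{0\}$.

The two processes of interest are built from an urn model. Throw $k$ balls
independently into boxes $0,1,2,\ldots$ with probabilities
$x_0,x_1,x_2,\ldots$. Each ball in box $0$ forms a group by itself, and the
balls in an occupied box $r\ge1$ form one group. Let $Y(k,x)$ be the number of
groups. Next take a Poisson process on $(0,\infty)\times\Delta$ with intensity
$\dd s\otimes\nu$. Its atoms $(s,x^s)$ are called \emph{events}. Almost surely
their times are distinct and
\begin{equation}\label{env}
 \sum_{s\le t}(x^s,x^s)<\infty\qquad\mbox{for all }t>0.
\end{equation}
Any collection of events with these two properties, together with a number
$\kappa\ge0$, is called an \emph{environment}.

The \emph{block counting process} $N^{(n)}$ records the number of blocks of
$\Pi$ restricted to $\{1,\ldots,n\}$. Given the environment, it moves from $k$
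to $Y(k,x^s)$ at an event $(s,x^s)$, and from $k$ to $k-1$ at the additional
rate $\kappa\binom k2$. Coalescents conditioned in this way describe the
genealogy of a locus within a fixed pedigree \cite{abfw}.

The \emph{fixation line} \cite{henard,gm} uses the events forwards in time, in
the lookdown model of Donnelly and Kurtz \cite{dk}. At an event the levels
$1,2,\ldots$ are grouped by the urn model, and the $i$th group, in the order of
least elements, consists of the children of level $i$. Each pair of levels
also forms a group at rate $\kappa$. Then $L_t^{(n)}$ is the supremum of all
$k$ such that the first $k$ levels at time $t$ descend from the first $n$
levels at time $0$.

The coalescent has \emph{dust} if $\kappa=0$ and $\int|x|\,\nu(\dd x)<\infty$.
Its frequency of singletons is then $S_t=\prod_{s\le t}x_0^s$. Under this
assumption Gaiser and M\"ohle \cite[Theorem 2.13]{gm} proved that
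\begin{equation}\label{gmthm}
 (N_t^{(n)}/n)_{t\ge0}\to(S_t)_{t\ge0}\quad\mbox{and}\quad
 (L_t^{(n)}/n)_{t\ge0}\to(1/S_t)_{t\ge0}
\end{equation}
in distribution in the Skorohod topology. M\"ohle \cite{moehlerate} obtained a
rate for the first limit in terms of generators and semigroups. Analogues of
(\ref{gmthm}) without dust are known for the Bolthausen--Sznitman coalescent
\cite{km} and for classes of $\Lambda$- and $\Xi$-coalescents \cite{mv1,mv2}.
The most general of these, due to M\"ohle and Vetter \cite{mv2}, assumes
\begin{equation}\label{regular}
 \int_\Delta|x|^2\,\nu(\dd x)<\infty,\qquad\Xi(\Delta^*)=0,
\end{equation}
and a curvature condition. For coalescents that come down from infinity, the
small-time speed is found in \cite{bbl,limic}. Fluctuations around it are
treated in \cite{griffiths} for the Kingman coalescent, and in \cite{lt1,lt2}
for $\Lambda$-coalescents that are regularly varying or have a Kingman part.

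The limits in (\ref{gmthm}) are functions of the environment. We describe the
randomness that remains once the environment is known. No condition on $\Xi$
is imposed, and the error bounds hold for all $n$ and $t$. For an environment
with a single event our local limit theorem is that of Hwang and Janson
\cite{hj} for occupied urns, which Barbour \cite{barbour} complemented by a
total variation bound. We show that the bound survives the composition of
arbitrarily many, arbitrarily different urn models, with a constant that does
not grow. The theorem of Hwang and Janson is used in one step of the proof.

Section \ref{results} states the results. Sections \ref{beta} and \ref{pd}
apply them to beta and Poisson--Dirichlet coalescents. Section \ref{proofs}
contains the proofs, apart from two lemmas on a single urn model, which are
placed in the appendix.

\subsection{Results}\label{results}
Unless stated otherwise the environment is fixed, and $\pr$ and $\me$ refer to
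the remaining randomness. The letters $c$ and $C$ denote positive absolute
constants, which may change from line to line. We write $\varphi_\sigma$ for
the centered normal density with variance $\sigma^2$, $\Phi$ for the standard
normal distribution function, and $\|\cdot\|_q$ for the $L^q$ norm.

For $x\in\Delta$ and $\lambda\ge0$ let
$\chi_x(\lambda):=\sum_{r\ge1}(1-e^{-\lambda x_r})$ and
\[
 m_x(\lambda):=x_0\lambda+\chi_x(\lambda),\qquad
 v_x(\lambda):=m_x(2\lambda)-m_x(\lambda)-\lambda m_x'(\lambda)^2.
\]
These are the approximations to the mean and the variance of $Y(\lambda,x)$
used in \cite{hj}. For $x=x^s$ we write $\chi_s,m_s,v_s$. We let an event act
on a pair $(V,\sigma^2)$ by
\[
 (V,\sigma^2)\ \mapsto\ \big(m_x(V),\ m_x'(V)^2\sigma^2+v_x(V)\big).
\]
More precisely, $V_t=V_t(\lambda)$ and $\sigma_t^2=\sigma_t^2(\lambda)$ are
defined by
\begin{equation}\label{flow}
\begin{split}
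 V_t&=\lambda-\frac\kappa2\int_0^tV_s^2\,\dd s
       -\sum_{s\le t}\big(V_{s-}-m_s(V_{s-})\big),\\
 \sigma_t^2&=\kappa\int_0^t\Big(\frac{V_s^2}2-2V_s\sigma_s^2\Big)\dd s
 +\sum_{s\le t}\Big(v_s(V_{s-})-\big(1-m_s'(V_{s-})^2\big)\sigma_{s-}^2\Big).
\end{split}
\end{equation}
Related centerings occur in \cite{mp} for repeated allocations with a fixed
$x$, and in \cite{ksw} for $\Lambda$-coalescents with dust.

\begin{proposition}[The centering and the variance]\label{prop}
The system (\ref{flow}) has a unique solution. The map $V_t$ is a strictly
increasing Bernstein function with $V_t(0)=0$ and $V_t'\le1$. For all
$\lambda,\mu>0$,
\begin{equation}\label{lip}
 0\le\sigma_t^2(\lambda)\le V_t(\lambda),\qquad
 |\sigma_t^2(\lambda)-\sigma_t^2(\mu)|\le7\,|V_t(\lambda)-V_t(\mu)|.
\end{equation}
If $0<\eps\le1/2$ and $x_0^s\ge\eps$ for all events up to time $t$, then
\begin{equation}\label{lower}
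 \sigma_t^2(\lambda)\ge c\,\eps^2\,V_t(\lambda)\big(1-V_t(\lambda)/\lambda\big).
\end{equation}
\end{proposition}

When a bounded interval $I$ takes the place of $(0,t]$ we write $N_I^{(n)}$,
$V_I$ and $\sigma_I^2$. A hat indicates that the interval is traversed in
reverse order. In the lookdown model the ancestors of the first $k$ levels
always fill an initial segment of levels, and their number evolves backwards
in time as a block counting process. Hence the Siegmund duality of
\cite{henard,gm} holds in each environment, in the form
\begin{equation}\label{dual}
 \pr(L_s\ge k\,|\,L_r=n)=\pr(\hat N^{(k)}_{(r,s]}\le n),
 \qquad k,n\in\nz,\ r\le s.
\end{equation}
For $n<\hat V_t(\infty)$ define
\[
 W_t(n):=\hat V_t^{-1}(n),\qquad\rho_t(n):=\hat\sigma_t(W_t(n)).
\]

\begin{theorem}[Normal approximation]\label{main}
There is an absolute constant $C$ such that the following assertions hold for
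every environment, every $t>0$ and every $n\in\nz$.
\begin{enumerate}
\item[a)] Write $N:=N_t^{(n)}$, $V:=V_t(n)$ and $\sigma:=\sigma_t(n)$. Then
\begin{equation}\label{mom}
 V\le\me N\le V+1,\qquad\big|\,\|N-V\|_2-\sigma\big|\le C.
\end{equation}
If $\sigma>0$, then
\begin{align}
 \sup_{k\in\gz}\big|\pr(N=k)-\varphi_\sigma(k-V)\big|&\le\frac C{\sigma^2},
 \label{llt}\\
 \sum_{k\in\gz}\big|\pr(N=k)-\varphi_\sigma(k-V)\big|&\le\frac C\sigma.
 \label{tv}
\end{align}
\item[b)] If $n<\hat V_t(\infty)$ and $\rho:=\rho_t(n)>0$, then
\begin{equation}\label{be}
 \sup_{k\in\nz}\Big|\pr(L_t^{(n)}<k)
 -\Phi\Big(\frac{\hat V_t(k)-n}\rho\Big)\Big|\le\frac C\rho.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item[1.] The orders in (\ref{llt})--(\ref{be}) cannot be improved. Take
$\kappa=0$ and a single event with $x=(1/3,0,0,\ldots)$. Up to shifts and an
event of exponentially small probability, $N$ is binomial and $L$ is negative
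binomial. Their third cumulants are of exact order $n$, so the first Edgeworth
terms are of the stated orders.
\item[2.] Along any sequence of environments, times and sample sizes, $N$ is
asymptotically normal if and only if $\sigma\to\infty$. Indeed, if $\sigma$
stays bounded, then by (\ref{mom}) the largest atom of $N$ stays bounded away
from zero.
\item[3.] If $V_t(\infty)<\infty$, then $\sigma_t(\infty)$ exists by
(\ref{lip}), and part a) extends to $n=\infty$ by passing to the limit. For
the Kingman coalescent, $V=n/(1+nt/2)$ and $\sigma^2=V(1-(V/n)^3)/3$. This
gives a local form of the normal limits of Griffiths \cite{griffiths}.
\item[4.] By (\ref{lip}) and (\ref{mom}), $\Pi$ stays infinite if and only if
each $V_t$ is unbounded for almost every environment. The same holds for
$\hat V_t$, which has the same law. Suppose that this is the case and that
(\ref{regular}) holds, as it then does for every $\Lambda$-coalescent. Then
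$\inf_{s\le t}x_0^s>0$ almost surely. If $(0,t]$ contains an event,
(\ref{lower}) shows that $\sigma_t^2(n)$ is of order $V_t(n)\to\infty$ and that
$\rho_t^2(n)$ is of order $n$. This covers all coalescents of
\cite{km,mv1,mv2}, and no curvature condition is needed.
\item[5.] For the fixation line we approximate the distribution function. We
do not prove a local version of (\ref{be}).
\end{enumerate}
\end{remarks}

The next result concerns whole paths. By (\ref{mom}), the quantity
$V_{(s,t]}(N_s^{(n)})$ appearing in it differs by at most $1$ from
$\me(N_t^{(n)}\,|\,N_s^{(n)})$.

\begin{theorem}[Invariance principle]\label{inv}
Fix an environment and $t>0$, and let $n\to\infty$, possibly along a
subsequence.
\begin{enumerate}
\item[a)] Put $\gamma_s(n):=\sigma_t^2(n)-\sigma_{(s,t]}^2(V_s(n))$. If
$\sigma_t(n)\to\infty$, then each $N^{(n)}$ can be coupled with a standard
Brownian motion $B$ such that, in probability,
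\[
 \frac1{\sigma_t(n)}\sup_{s\le t}
 \big|V_{(s,t]}(N_s^{(n)})-V_t(n)-B(\gamma_s(n))\big|\to0.
\]
\item[b)] If $\hat V_t$ is unbounded and $\rho_t(n)\to\infty$, then each
$L^{(n)}$ can be coupled with a standard Brownian motion $B$ such that, in
probability,
\[
 \frac1{\rho_t(n)}\sup_{s\le t}
 \big|\hat V_s(L_s^{(n)})-n-B(\rho_s^2(n))\big|\to0.
\]
\end{enumerate}
\end{theorem}

With dust the maps $V_I$ are asymptotically linear, and we obtain the
second-order version of (\ref{gmthm}).

\begin{theorem}[Coalescents with dust]\label{dust}
Let $\Pi$ have dust. For almost every environment and every $t$ with $S_t>0$,
as $n\to\infty$, $V_s(n)/n\to S_s$ and $W_s(n)/n\to1/S_s$ uniformly in
$s\le t$. Moreover, in distribution in $D_\rz[0,t]$,
\begin{align*}
 {\rm a)}\quad\Big(\frac{N_s^{(n)}-V_s(n)}{\sqrt n}\Big)_{s\le t}
   &\to\big(S_s\,B(1/S_s-1)\big)_{s\le t},\\
 {\rm b)}\quad\Big(\frac{L_s^{(n)}-W_s(n)}{\sqrt n}\Big)_{s\le t}
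   &\to\big(B(1-S_s)/S_s\big)_{s\le t},
\end{align*}
where $B$ is a standard Brownian motion. If $\Xi(\Delta^*)=0$ and $t>0$, then
each of $\sup_{s\le t}|V_s(n)-nS_s|$ and $\sup_{s\le t}|W_s(n)-n/S_s|$ is
$o(\sqrt n)$ in probability, under the law of the environment, if and only if
\begin{equation}\label{crit}
 \lim_{n\to\infty}\int_\Delta\min\big(1,\chi_x(n)/\sqrt n\big)\,\nu(\dd x)=0.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{dust} implies (\ref{gmthm}), with locally uniform convergence in
probability. This is clear if $\Xi(\Delta^*)=0$. Otherwise apply the theorem
to the events before the time $\zeta$ of the first event in $\Delta^*$. By
(\ref{mom}) and (\ref{dustflow}) below, $\me N_\zeta^{(n)}$ and
$\me\hat N_\zeta^{(n)}$ are $o(n)$. So $N_\zeta^{(n)}/n\to0$ and, by
(\ref{dual}), $L_\zeta^{(n)}/n\to\infty$. Later times follow by monotonicity.
\end{remark}

\subsection{The beta coalescent}\label{beta}
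The $\beta(a,b)$-coalescent has dust exactly when $a>1$. The integral
$\int\chi_x(\lambda)\,\nu(\dd x)$ grows at most logarithmically for $a\ge2$.
For $1<a<2$ it is asymptotic to $\vartheta\lambda^{2-a}$, where
\[
 \vartheta:=\frac{\Gamma(a+b)}{(a-1)(2-a)\Gamma(b)}.
\]
Thus (\ref{crit}) holds for $a>3/2$. In this range Theorem \ref{dust} holds
under the unconditional law with the centerings $nS_s$ and $n/S_s$, and with
$B$ independent of $S$.

Let $1<a\le3/2$. Since $\chi_x\le1$, a Poisson sum
$\sum_{r<s\le r'}\chi_s(ny)$ has variance at most its mean. Divided by
$n^{2-a}$, it therefore tends to $\vartheta y^{2-a}(r'-r)$ in probability.
Apply this to the exact formulas (\ref{exact}) below, bounding $S_s$,
$V_s(n)/n$ and $W_s(n)/n$ from above and below on the cells of a fine
partition of $[0,t]$. This gives, in probability,
\[
 \frac{V_t(n)-nS_t}{n^{2-a}}\to\vartheta S_t\int_0^tS_s^{1-a}\,\dd s,\qquad
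 \frac{W_t(n)-n/S_t}{n^{2-a}}\to-\frac\vartheta{S_t}\int_0^tS_s^{a-1}\,\dd s.
\]
For $a<3/2$ the same limits hold with $N_t^{(n)}$ and $L_t^{(n)}$ in place of
$V_t(n)$ and $W_t(n)$. For $a=3/2$ the limits of $(N_t^{(n)}-nS_t)/\sqrt n$
and $(L_t^{(n)}-n/S_t)/\sqrt n$ are the sums of these terms and the Gaussian
terms of Theorem \ref{dust}. The error in (\ref{gmthm}) thus undergoes a phase
transition at $a=3/2$.

\subsection{The Poisson--Dirichlet coalescent}\label{pd}
Let $\kappa=0$ and let $\nu$ be the Poisson--Dirichlet law with parameters
$0<\alpha<1$ and $\theta>-\alpha$. Suppose that $(0,t]$ contains $J\ge1$
events. The limits in (\ref{gmthm}) are then $0$ and $\infty$.

For $\nu$-almost every $x$, the ratio $m_x(\lambda)/\lambda^\alpha$ has a
positive finite limit as $\lambda\to\infty$ \cite[Chapter 3]{pitman2}. Hence
$V_t(\lambda)$ and $\hat V_t(\lambda)$ are asymptotic to positive multiples of
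$\lambda^{\alpha^J}$. Let $x$ be the last event and let $\mu$ be the value of
$V_s(n)$ just before it. By (\ref{lip}), $\sigma_t^2(n)$ differs from
$m_x(2\mu)-m_x(\mu)$ by at most $\mu m_x'(\mu)^2=o(m_x(\mu))$. So
$\sigma_t^2(n)\sim(2^\alpha-1)V_t(n)$, and likewise
$\rho_t^2(n)\sim(2^\alpha-1)n$. Concavity gives
$\lambda\hat V_t'(\lambda)/\hat V_t(\lambda)\to\alpha^J$. By Theorem
\ref{main}, both
\[
 \frac{N_t^{(n)}-V_t(n)}{\sqrt{V_t(n)}}\qquad\mbox{and}\qquad
 \alpha^J\sqrt n\,\Big(\frac{L_t^{(n)}}{W_t(n)}-1\Big)
\]
converge to the centered normal law with variance $2^\alpha-1$. For $J=1$ the
first limit is due to Karlin \cite{karlin}.

\subsection{Proofs}\label{proofs}
Call an environment \emph{finite} if $\kappa=0$ and the interval under
consideration contains only finitely many events, say $x^1,\ldots,x^J$ in this
order. For such an environment and $\lambda_0:=\lambda>0$ put
\begin{gather*}
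 \lambda_j:=m_{x^j}(\lambda_{j-1}),\qquad v_j:=v_{x^j}(\lambda_{j-1}),\qquad
 b_j:=m_{x^j}'(\lambda_{j-1}),\\
 d_j:=1-b_j,\qquad a_j:=b_{j+1}\cdots b_J,\qquad
 U_j:=m_{x^J}\circ\cdots\circ m_{x^{j+1}}.
\end{gather*}
Let $\sigma_0:=0$ and $\sigma_j^2:=b_j^2\sigma_{j-1}^2+v_j$. Then
$a_j=U_j'(\lambda_j)$, and the solution of (\ref{flow}) ends at
\[
 V=\lambda_J,\qquad\sigma^2=\sigma_J^2=\sum_{j=1}^Ja_j^2v_j.
\]
We write $\nabla h(k):=h(k)-h(k-1)$. The letter $\xi$ denotes a standard
normal variable and $d_W$ the Wasserstein distance of order $1$. Constants in
$O(\cdot)$ are absolute unless stated otherwise. We shall use the elementary
inequality
\begin{equation}\label{concave}
 |f(y)-f(\lambda)|\le f(\lambda)\,|y-\lambda|/\lambda,\qquad y,\lambda>0,
\end{equation}
valid for every nonnegative, nondecreasing and concave $f$.

\begin{proof} (of Proposition \ref{prop})
We first reduce to finite environments. The functions $y-m_x(y)$, $v_x(y)$ and
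$1-m_x'(y)^2$ vanish at $0$. By $|m_x''|\le(x,x)$ and (\ref{A2}), their
Lipschitz constants on $[0,\lambda]$ are at most $C(1+\lambda)(x,x)$. In view
of (\ref{env}), Picard iteration and Gronwall's lemma give existence and
uniqueness for (\ref{flow}).

For $\delta>0$ keep only the events with $(x^s,x^s)>\delta$. If $\kappa>0$,
replace the binary mergers by events $(\delta,0,0,\ldots)$ on a grid of mesh
$\delta^2/\kappa$ that avoids the other events. For these new events the three
functions above equal $\delta^2y^2/2$, $\delta^2y^2/2$ and $2\delta^2y$, up to
errors $O(\delta^3)$ that are locally uniform in $y$. At a new event a given
pair of blocks merges with probability $\delta^2$, and a given triple with
probability $\delta^3$. A deleted event affects $N^{(n)}$ with probability at
most $\binom n2(x^s,x^s)$. Hence, as $\delta\to0$, the law of $N_I^{(n)}$ in
the finite environment converges to the original one, for each fixed $n$ and
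$I$. By Gronwall's lemma so do $V_I(\lambda)$ and $\sigma_I^2(\lambda)$.

Bernstein functions are closed under composition and pointwise limits, and
their derivatives converge along with them \cite[Chapter 3]{ssv}. Jensen's
inequality gives $m_x(y)\ge ym_x'(y)\ge ye^{-y(x,x)}$, so the limit $V_t$ is
not identically zero. It is therefore strictly increasing. If $I$ consists of
an interval $I'$ followed by an interval $I''$, we also obtain from the finite
case that $V_I=V_{I''}\circ V_{I'}$ and
\begin{equation}\label{comp}
 \sigma_I^2(\lambda)=V_{I''}'(V_{I'}(\lambda))^2\,\sigma_{I'}^2(\lambda)
 +\sigma_{I''}^2(V_{I'}(\lambda)).
\end{equation}

It remains to prove the inequalities for finite environments. We have
$a_jd_j=a_j-a_{j-1}$. By Lemma \ref{urn1}, $0\le v_j\le\lambda_jd_j$ and
$d_j\le2(1-\lambda_j/\lambda_{j-1})$. Telescoping gives
\begin{equation}\label{sums}
 \sum_ja_jd_j\le1,\qquad\sum_j\sqrt{a_j}\,d_j\le2,\qquad
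 \sum_j\frac{v_j}{\lambda_j^2}\le\frac2V.
\end{equation}
These three bounds will keep all constants independent of $J$. Since
$2m_x(y)-m_x(2y)=\sum_{r\ge1}(1-e^{-yx_r})^2$, another telescoping sum gives
\begin{equation}\label{varid}
 \sigma^2=V-\lambda a_0^2-\sum_ja_j^2\sum_{r\ge1}
 \big(1-e^{-\lambda_{j-1}x_r^j}\big)^2\le V.
\end{equation}
Every Bernstein function $U$ with $U(0+)=0$ and $U'\le1$ satisfies
$U'(y)=\int e^{-yp}F(\dd p)$ for a measure $F$ of mass at most $1$. The
Cauchy--Schwarz inequality and the bound $z^2/2\le e^z-1$ give
\begin{equation}\label{second}
 y|U''(y)|\le\sqrt{U'(y)},\qquad y^2|U''(y)|\le2U(y).
\end{equation}
Using $\dd\lambda_j/\dd\lambda=a_0/a_j$ and then (\ref{A2}), (\ref{second})
and (\ref{sums}), we find
\begin{align*}
 \Big|\frac{\dd\sigma^2}{\dd\lambda}\Big|
 &=a_0\Big|\sum_j\Big(\frac{a_j}{b_j}v_{x^j}'(\lambda_{j-1})
   +2U_j''(\lambda_j)v_j\Big)\Big|\\
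 &\le a_0\sum_j(3a_j+2\sqrt{a_j})\,d_j\le7a_0.
\end{align*}
As $a_0=V'(\lambda)$, this proves (\ref{lip}).

Finally let $x_0^j\ge\eps$ for all $j$. Lemma \ref{urn1} gives
$v_j\ge c\eps(\lambda_{j-1}-\lambda_j)$ and
$-\log b_j\le d_j/\eps\le(2/\eps)\log(\lambda_{j-1}/\lambda_j)$. Hence
$a_j\ge(V/\lambda_j)^{2/\eps}$ and
$\sigma^2\ge c\eps\int_V^\lambda(V/y)^{4/\eps}\,\dd y$, which implies
(\ref{lower}).
\end{proof}

The same approximation reduces Theorem \ref{main} a) and Lemma \ref{stein}
below to finite environments. A finite environment generates an exchangeable
partition of $\nz$. Let $N^{(k)}$ and $K^{(k)}$ be the numbers of blocks and
of singletons of its restriction to $\{1,\ldots,k\}$, with $N^{(0)}:=0$. Given
the block sizes of this restriction, the singletons form a uniformly
distributed subset of size $K^{(k)}$. Hence, for every function $f$,
\begin{equation}\label{exch}
 \me\big((N^{(k)}-N^{(k-1)})f(N^{(k)})\big)
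 =\me\Big(\frac{K^{(k)}}k\,f(N^{(k)})\Big).
\end{equation}
This is the identity behind the Good--Turing estimator \cite{good}.

\begin{lemma}\label{apriori}
In a finite environment, for all $k\in\nz$,
\begin{equation}\label{ap1}
 V(k)\le\me N^{(k)}\le V(k)+1,\qquad\|N^{(k)}-V(k)\|_4\le C\sqrt{V(k)+1}.
\end{equation}
If $V(\lambda)\ge1$, then
\begin{equation}\label{ap2}
 \Big\|\frac{K^{(k)}}k-V'(\lambda)\Big\|_4
 \le C\,\frac{\sqrt{V(\lambda)}}\lambda\Big(1+\frac{(k-\lambda)^2}\lambda\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar N(k):=\me N^{(k)}$. With $p$ as in the appendix,
$\me Y(k,x)=\sum_{l=0}^{k-1}\me(1-p)^l\le1+m_x(k-1)$. Jensen's inequality and
induction give $\bar N(k)\le1+V(k-1)$.

For $w\in[0,1]$ let $\zeta:=x_0w+\sum_{r\ge1}x_r\epsilon_r$, where the
$\epsilon_r$ are independent Bernoulli variables with mean $w$. Then
$\me w^{Y(k,x)}=\me\zeta^k$ and
\[
 \me e^{-y(1-\zeta)}=e^{-yx_0(1-w)}\prod_{r\ge1}\big(1-(1-w)(1-e^{-yx_r})\big)
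 \le e^{-(1-w)m_x(y)}.
\]
Starting from $w^k\le e^{-k(1-w)}$, induction gives
$\me w^{N^{(k)}}\le e^{-(1-w)V(k)}$ for all $w\in[0,1]$. Letting $w\uparrow1$
yields $\bar N(k)\ge V(k)$.

For concentration we use negative association \cite{jp}, in the spirit of the
correlation inequalities for coalescing random walks \cite{arratia}. Place one
unit of mass on each of $k$ initial sites. Each event creates a new site for
every box $r\ge1$. Every older site independently sends its whole mass to the
new site $r$ with probability $x_r$, and keeps it with probability $x_0$. The
nonzero masses are the block sizes.

We claim that the vector $\eta$ of masses is negatively associated. Only
finitely many sites carry mass, so it suffices to check that the property is
preserved when one site moves its mass to an independent random site $Z$,
possibly itself. Let $\eta^z$ be the result when $Z=z$, and let $\eta^\circ$
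be the result of deleting that mass. Each $\eta^z$ is negatively associated,
because its coordinates are sums over disjoint sets of coordinates of $\eta$.
Let $f$ and $g$ be bounded increasing functions of disjoint sets of
coordinates, and put $F(z):=\me f(\eta^z)$ and $G(z):=\me g(\eta^z)$. The
functions $F-\me f(\eta^\circ)$ and $G-\me g(\eta^\circ)$ are nonnegative and
have disjoint supports. Hence
\[
 \me\big(f(\eta^Z)g(\eta^Z)\big)\le\me\big(F(Z)G(Z)\big)\le\me F(Z)\,\me G(Z),
\]
which proves the claim.

The variables $N^{(k)}$ and $N^{(k)}-K^{(k)}$ count the sites of mass at least
$1$ and at least $2$. If $H$ is either of them, negative association gives
$\me e^{\theta H}\le\exp((e^\theta-1)\me H)$ for all $\theta\in\rz$. Taking
$\theta=\pm\bar N(k)^{-1/2}$ we get
\begin{equation}\label{conc}
 \|N^{(k)}-\bar N(k)\|_4+\|K^{(k)}-\me K^{(k)}\|_4\le C\sqrt{\bar N(k)}.
\end{equation}
This completes the proof of (\ref{ap1}).

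For (\ref{ap2}) put
$\eps:=\sqrt{V(\lambda)}/\lambda\in[\lambda^{-1},\lambda^{-1/2}]$. The left
side of (\ref{ap2}) is at most $1$, so we may assume $\eps\le1/8$ and
$|k-\lambda|\le\lambda/4$. Let
$h:=\lceil1/(8\eps)\rceil\le1/(4\eps)\le\lambda/4$. The quantity
$\nabla\bar N(k)=\me K^{(k)}/k$ is the probability that $1$ is a singleton in
$\{1,\ldots,k\}$, so it is nonincreasing in $k$. Comparing it with the
difference quotients of $\bar N$ over $[k-h,k]$ and $[k,k+h]$, and using
(\ref{ap1}), we get
\[
 V'(k+h)-1/h\le\me K^{(k)}/k\le V'(k-h)+1/h.
\]
By (\ref{second}), $|V''|\le8\eps^2$ on $[\lambda/2,\infty)$. Hence
$|\me K^{(k)}/k-V'(\lambda)|\le C\eps(1+|k-\lambda|/\sqrt\lambda)$. Finally,
$\|K^{(k)}-\me K^{(k)}\|_4/k\le C\eps$ by (\ref{conc}).
\end{proof}

\begin{lemma}\label{stein}
In the setting of Theorem \ref{main} a), the bounds (\ref{mom}) and (\ref{tv})
hold, and
\begin{equation}\label{wass}
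 d_W(N,V+\sigma\xi)\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let the environment be finite and $\lambda_0=n$. If $V<1$, then $\sigma<1$ and
everything follows from (\ref{ap1}). So let $V\ge1$.

Let $N_j$ be the number of blocks after the $j$th event, and let $K_j$ be the
number of these blocks that take part in no later merger. Put
$\Theta_j:=1+(N_j-\lambda_j)^2/\lambda_j$. By (\ref{ap1}),
$\|\Theta_j\|_2\le C$. Write $\me_j$ and $\var_j$ for conditioning on
$N_0,\ldots,N_{j-1}$, and define
\[
 X_j:=N_j-\me_jN_j,\qquad R_j:=\me_jN_j-\lambda_j-b_j(N_{j-1}-\lambda_{j-1}).
\]
Since $a_{j-1}=a_jb_j$,
\[
 N-V=M+R,\qquad M:=\sum_ja_jX_j,\qquad R:=\sum_ja_jR_j.
\]
Let $\tau_j\ge0$ be the variable of Lemma \ref{urn2} for the $j$th event with
$N_{j-1}$ balls. It is a function of $(N_{j-1},N_j)$. Lemma \ref{urn2},
(\ref{A3}) and $v_j\le\lambda_j$ give
\begin{equation}\label{local}
\begin{split}
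 |R_j|&\le Cd_j\Theta_{j-1},\\
 |\me_j\tau_j-v_j|&\le C\big(\sqrt{v_jd_j}+d_j\big)\Theta_{j-1},\\
 \me_j\tau_j+\var_j\tau_j&\le C(v_j+d_j)\Theta_{j-1},\\
 \me_j(\tau_jX_j^2)&\le C(v_j+d_j)\lambda_j\Theta_{j-1}^2.
\end{split}
\end{equation}
Applying (\ref{concave}) to $m_{x^j}$ gives
$|\me_jN_j-\lambda_j|\le C+|N_{j-1}-\lambda_{j-1}|\lambda_j/\lambda_{j-1}$.
Hence $\Theta_j\le C(\Theta_{j-1}+X_j^2/\lambda_j)$, and so
\begin{equation}\label{tautheta}
 \me(\tau_j\Theta_j)\le C(v_j+d_j).
\end{equation}
By (\ref{local}), (\ref{sums}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{err1}
 \|R\|_2\le C,\qquad\sum_ja_j^2\,\me|\me_j\tau_j-v_j|\le C(\sigma+1).
\end{equation}
As $\me M^2=\sum_ja_j^2\me\tau_j=\sigma^2+O(\sigma+1)$, this proves
(\ref{mom}). The bounds (\ref{tv}) and (\ref{wass}) are now trivial for
$\sigma<1$, so let $\sigma\ge1$.

We next derive a Stein identity for $N$. For a bounded function $h$ let
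$H_j(k)$ be the mean of $h(N)$ when $k$ blocks are present after the $j$th
event. By (\ref{exch}), applied to the later events, $\nabla H_j(k)$ is the
corresponding mean of $(K_j/k)\nabla h(N)$. Lemma \ref{urn2} and the Markov
property now give
\[
 \me(X_jh(N))=\me(X_jH_j(N_j))=\me(\tau_j\nabla H_j(N_j))
 =\me\Big(\tau_j\frac{K_j}{N_j}\nabla h(N)\Big).
\]
Thus
\[
 \me(Mh(N))=\me(T\nabla h(N)),\qquad T:=\sum_ja_j\tau_j\frac{K_j}{N_j}.
\]
To see that $T$ is concentrated, decompose
\[
 T-\sigma^2=\sum_ja_j\tau_j\Big(\frac{K_j}{N_j}-a_j\Big)
 +\sum_ja_j^2(\tau_j-\me_j\tau_j)+\sum_ja_j^2(\me_j\tau_j-v_j).
\]
For the first sum apply (\ref{ap2}) to the events after the $j$th, with
$\lambda=\lambda_j$. By (\ref{tautheta}) and (\ref{sums}), its $L^1$ norm is
at most
\[
 C\sum_ja_j(v_j+d_j)\frac{\sqrt V}{\lambda_j}
 \le C\sigma\Big(V\sum_j\frac{v_j}{\lambda_j^2}\Big)^{1/2}+C\le C\sigma.
\]
The second sum consists of martingale differences. Its variance is at most
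$C\sum_ja_j^4(v_j+d_j)\le C\sigma^2$. The third is covered by (\ref{err1}).
So $\me|T-\sigma^2|\le C\sigma$, and
\begin{equation}\label{steinid}
 \big|\me\big((N-V)h(N)-\sigma^2\nabla h(N)\big)\big|
 \le C\big(\|h\|_\infty+\sigma\|\nabla h\|_\infty\big).
\end{equation}

The rest is standard. For a $1$-Lipschitz function $f$ the equation
\[
 \sigma^2h'(y)-(y-V)h(y)=f(y)-\me f(V+\sigma\xi)
\]
has a solution with $\|h\|_\infty\le2$, $\|h'\|_\infty\le1/\sigma$ and
$\|h''\|_\infty\le2/\sigma^2$ \cite[Lemma 2.4]{cgs}. Since
$|\nabla h-h'|\le\sigma^{-2}$, (\ref{steinid}) gives (\ref{wass}).

For (\ref{tv}) we use translated Poisson approximation as in \cite{roellin}.
Choose $l\in\gz$ with $\theta:=l-V\in[\sigma^2,\sigma^2+1)$. For every set $A$
of nonnegative integers there is a function $g$ on $\gz$, vanishing for
$i\le0$, such that
\[
 \theta g(i+1)-ig(i)=1_A(i)-{\rm Po}(\theta)(A),\qquad i\ge0,
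\]
$\|g\|_\infty\le\theta^{-1/2}$ and $\|\nabla g\|_\infty\le\theta^{-1}$; see
\cite[Lemma 1.1.1]{bhj} and \cite[(3.13)]{roellin}. Put $h(k):=g(l-k)$. At
$i=l-N$ the left side equals $(N-V)h(N)-\theta\nabla h(N)$, whose mean is
$O(1/\sigma)$ by (\ref{steinid}). Also $\pr(l-N<0)\le C/\sigma^2$ by
(\ref{mom}). So $l-N$ is within $C/\sigma$ of ${\rm Po}(\theta)$ in total
variation. The classical estimate
$\sum_{i\in\gz}|{\rm Po}(\theta)(\{i\})-\varphi_\sigma(i-\theta)|\le C/\sigma$,
a consequence of Stirling's formula, completes the proof.
\end{proof}

\begin{proof} (of Theorem \ref{main})

{\bf Proof of part a).} Only (\ref{llt}) remains. We keep the notation of the
last proof and may assume $\sigma\ge8$. Since $V\ge\sigma^2$, the case $k\le0$
is trivial. Fix $k\ge1$. We shall cut the environment at a point after which a
typical block has a good chance of not merging again.

\emph{Step 1: the cut.} Let
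$w_j:=\sum_{l>j}a_l^2v_l=\sigma^2-a_j^2\sigma_j^2$. For $0<\eps\le1/2$ let
$i\ge1$ be the smallest index with $w_i\le\eps\sigma^2$. For $j>i$, Lemma
\ref{urn1} and $\sigma_{j-1}^2\le\lambda_{j-1}$ give
\[
 a_j^2v_j\ge c\,d_j\,a_{j-1}^2\lambda_{j-1}\ge c\,d_j(\sigma^2-w_{j-1})
 \ge c\,d_j\,\sigma^2/2.
\]
Hence $1-a_i\le\sum_{j>i}d_j\le C\eps$. Fix $\eps$ as an absolute constant so
small that $a:=a_i\ge1/2$. Then $\sigma/2\le\sigma_i\le2\sigma$ and
$\mu:=\lambda_i\ge V\ge\sigma^2$. Put
\[
 \pi(y):=\varphi_{\sigma_i}(y-\mu),\qquad\delta(l):=\pr(N_i=l)-\pi(l),
\]
and $A:=\{l\in\nz:|l-\mu|\le\eps\sigma^2/32\}$. In the rest of this part,
$N^{(l)}$ and $K^{(l)}$ refer to the events after the $i$th. By (\ref{mom})
and Chebyshev's inequality,
\begin{equation}\label{split}
 \pr(N=k)=\sum_{l\in A}\big(\pi(l)+\delta(l)\big)\pr(N^{(l)}=k)+O(\sigma^{-2}).
\end{equation}
By (\ref{ap2}),
\begin{equation}\label{kl}
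 \|K^{(l)}/l-a\|_4\le C\sigma^{-1}\big(1+(l-\mu)^2/\sigma^2\big),
 \qquad l\in\nz.
\end{equation}

\emph{Step 2: visits to $k$.} Let $\ell:=\inf\{l:N^{(l)}\ge k\}\le\infty$ and
$Q:=\#\{l\in A:N^{(l)}=k\}$. By (\ref{exch}),
\begin{equation}\label{hit}
 \pr(\ell=l)=\me\big(1_{\{N^{(l)}=k\}}K^{(l)}/l\big).
\end{equation}
Let $l_0:=\lceil\mu\rceil$ and $G:=|K^{(l_0)}/l_0-a|$, so that
$\|G\|_4\le C/\sigma$. Since $|K^{(l)}-K^{(l-1)}|\le1$, and $l\ge\sigma^2/2$
on $A$,
\begin{equation}\label{kunif}
 |K^{(l)}/l-a|\le G+4|l-l_0|/\sigma^2\le G+1/8,\qquad l\in A.
\end{equation}
In particular $K^{(l)}/l\ge1/4$ on $A$ whenever $G\le1/8$.

If $N^{(l-h)}=N^{(l)}$, then none of $l-h+1,\ldots,l$ is a singleton in
$\{1,\ldots,l\}$. Given the block sizes in $\{1,\ldots,l\}$, this has
probability at most $(1-K^{(l)}/l)^h$. Summing over the $h\ge0$ with
$l-h\in A$ and using (\ref{hit}), we get
\begin{align*}
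 \me Q^2&\le2\sum_{l\in A}\me\big(1_{\{N^{(l)}=k\}}\min(l/K^{(l)},|A|)\big)\\
 &\le32\sum_l\pr(\ell=l)+2|A|^2\,\pr(G>1/8)\le C.
\end{align*}

\emph{Step 3: the main term.} We have $\pi\le C/\sigma$ and
$\pi(l)|l-l_0|\le C$, and $\pi\le C/\sigma^2$ outside $A$. Set
$\pi(\infty):=0$. By (\ref{hit}) and (\ref{kunif}),
\begin{equation}\label{mainterm}
 \Big|a\sum_{l\in A}\pi(l)\pr(N^{(l)}=k)-\me\pi(\ell)\Big|
 \le\frac{C\,\me(QG)}\sigma+\frac{C(\me Q+1)}{\sigma^2}\le\frac C{\sigma^2}.
\end{equation}
To compute $\me\pi(\ell)$ let $y_l:=l+(k-N^{(l)})/a$. Then
$|y_l-y_{l-1}|\le1$. Moreover $y_\ell=\ell$ if $\ell<\infty$, and
$y_l\to\infty$ otherwise. Put $e_l:=1_{\{l>l_0\}}-1_{\{N^{(l)}\ge k\}}$. The
following sum telescopes, except for the single term $l=\ell$:
\[
 \pi(\ell)-\pi(y_{l_0})=\sum_{l\ge1}e_l\big(\pi(y_l)-\pi(y_{l-1})\big)
 +O(\sigma^{-2}).
\]
If $e_l\ne0$, then either $y_l>l>l_0$ or $y_l\le l\le l_0$. In both cases
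\[
 \sigma^2|\pi'(y)|+\sigma^3|\pi''(y)|\le Ce^{-|l-\mu|/\sigma}
 \qquad\mbox{for }|y-y_l|\le1.
\]
Expand $\pi$ around $y_l$. As $e_l$ and $y_l$ are functions of $N^{(l)}$,
(\ref{exch}) allows us to replace $y_l-y_{l-1}=1-(N^{(l)}-N^{(l-1)})/a$ by
$1-K^{(l)}/(al)$ in the mean of the linear term. With (\ref{kl}) we obtain
\[
 |\me\pi(\ell)-\me\pi(y_{l_0})|
 \le\frac C{\sigma^2}+\frac C{\sigma^3}\sum_{l\ge1}e^{-|l-\mu|/\sigma}
 \Big(1+\frac{(l-\mu)^2}{\sigma^2}\Big)\le\frac C{\sigma^2}.
\]
By (\ref{wass}) and (\ref{lip}), $d_W(N^{(l_0)},V+\sqrt{w_i}\,\xi)\le C$.
Since $\|\pi'\|_\infty\le C/\sigma^2$ and $a^2\sigma_i^2+w_i=\sigma^2$,
\[
 \me\pi(y_{l_0})
 =\me\varphi_{\sigma_i}\Big(\frac{k-V-\sqrt{w_i}\,\xi}a\Big)+O(\sigma^{-2})
 =a\varphi_\sigma(k-V)+O(\sigma^{-2}).
\]
By (\ref{mainterm}), the terms with $\pi(l)$ in (\ref{split}) therefore add up
to $\varphi_\sigma(k-V)+O(\sigma^{-2})$.

\emph{Step 4: the remainder.} We show that
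$\sum_{l\in A}|\delta(l)|\,\pr(N^{(l)}=k)\le C/\sigma^2$. Since
$w_i+v_i\ge w_{i-1}>\eps\sigma^2$, there are two cases.

Suppose that $w_i\ge\eps\sigma^2/2$. By (\ref{lip}), the variance parameter of
$N^{(l)}$ is at least $\eps\sigma^2/4$ for all $l\in A$. So (\ref{tv}) gives
both $\max_{l\in A}\pr(N^{(l)}=k)\le C/\sigma$ and
$\sum_l|\delta(l)|\le C/\sigma$, which suffices.

Suppose instead that $v_i\ge\eps\sigma^2/2$. Since
$\sum_{l\in A}\pr(N^{(l)}=k)=\me Q\le C$, it suffices to prove
$\|\delta\|_\infty\le C/\sigma^2$. Hwang and Janson \cite[Theorem 2.4]{hj}
showed that, for all $q\in\nz$ and $x\in\Delta^*$,
\begin{equation}\label{hjllt}
 \sup_{l\in\gz}\big|\pr(Y(q,x)=l)-\varphi_{\sqrt{v_x(q)}}\,(l-m_x(q))\big|
 \le\frac C{v_x(q)}.
\end{equation}
This extends to all $x\ne0$ by dividing box $0$ into more and more equal boxes
\cite[Remark 2.1]{hj}. Let $x:=x^i$ and $D:=m_x(N_{i-1})-\mu$. By (\ref{A3}),
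$D=b_i(N_{i-1}-\lambda_{i-1})+O(\Theta_{i-1})$. So Lemma \ref{stein} gives
\[
 \|D\|_2\le C\sigma,\qquad d_W(D,b_i\sigma_{i-1}\xi)\le C.
\]
By (\ref{A2}), $|v_x(N_{i-1})-v_i|\le3|D|$. Hence $v_x(N_{i-1})\ge v_i/2$
outside a set of probability $O(\sigma^{-2})$. Where this inequality holds we
apply (\ref{hjllt}) with $q=N_{i-1}$ and replace $v_x(q)$ by $v_i$ in the
density, at a cost of $C|D|/\sigma^3$. Thus
\[
 \pr(N_i=l)=\me\varphi_{\sqrt{v_i}}(l-\mu-D)+O(\sigma^{-2}).
\]
The density here has Lipschitz constant $O(\sigma^{-2})$, so $D$ may be
replaced by $b_i\sigma_{i-1}\xi$. As $b_i^2\sigma_{i-1}^2+v_i=\sigma_i^2$, the
result is $\pi(l)+O(\sigma^{-2})$. This proves (\ref{llt}).

\vspace{2mm}
{\bf Proof of part b).} We may assume $\rho\ge1$. Fix $k$ and put
$y:=\hat V_t(k)-n$ and $\sigma:=\hat\sigma_t(k)$. By (\ref{dual}),
$\pr(L_t^{(n)}<k)=\pr(\hat N_t^{(k)}>n)$, and by (\ref{lip}),
$|\sigma^2-\rho^2|\le7|y|$.

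If $|y|\le\rho^2/14$, then (\ref{tv}) shows that this probability equals
$\Phi(y/\sigma)+O(1/\rho)$, and
\[
 |\Phi(y/\sigma)-\Phi(y/\rho)|\le Cy^2\rho^{-3}e^{-y^2/(3\rho^2)}\le C/\rho.
\]
If $|y|>\rho^2/14$, we use (\ref{mom}) and Chebyshev's inequality. Both the
probability and $\Phi(y/\rho)$ are then within
$C(\rho^2+|y|)/y^2\le C/\rho^2$ of $1_{\{y>0\}}$.
\end{proof}

\begin{proof} (of Theorem \ref{inv})
Let $I$ consist of $I'$ followed by $I''$. Put $U:=V_{I''}$ and
$\Gamma(\lambda):=\sigma_I^2(\lambda)-\sigma_{I''}^2(V_{I'}(\lambda))$. We
first show that, for all $k\in\nz$ and $\lambda>0$,
\begin{equation}\label{two}
 d_W\big(U(N_{I'}^{(k)})-V_I(k),\sqrt{\Gamma(\lambda)}\,\xi\big)
 \le C\big(1+|V_I(k)-V_I(\lambda)|^{1/2}\big).
\end{equation}
Write $N:=N_{I'}^{(k)}$ and $\mu:=V_{I'}(k)$. By $0\le U'\le1$ and by
(\ref{concave}) applied to $1-U'$,
\[
 |U(N)-U(\mu)-U'(\mu)(N-\mu)|\le\min\big(|N-\mu|,(N-\mu)^2/\mu\big).
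\]
The right side has bounded mean by (\ref{lip}) and (\ref{mom}). Now
(\ref{wass}) and (\ref{comp}) give (\ref{two}) for $\lambda=k$. The general
case follows, because $|\Gamma(k)-\Gamma(\lambda)|\le14|V_I(k)-V_I(\lambda)|$
by (\ref{lip}).

In the two parts of the theorem define, respectively,
\begin{align*}
 \varsigma&:=\sigma_t(n),&X_s&:=\big(V_{(s,t]}(N_s^{(n)})-V_t(n)\big)/\varsigma,
 &\theta_s&:=\gamma_s(n)/\varsigma^2,\\
 \varsigma&:=\rho_t(n),&X_s&:=\big(\hat V_s(L_s^{(n)})-n\big)/\varsigma,
 &\theta_s&:=\rho_s^2(n)/\varsigma^2.
\end{align*}
In part b), $L_t^{(n)}$ is finite almost surely by (\ref{lip}), (\ref{dual})
and (\ref{mom}). In both parts $X$ is a c\`adl\`ag, stochastically monotone
Markov process with $X_0=0$. The function $\theta$ is c\`adl\`ag and, by
(\ref{comp}), increases from $0$ to $1$. The maps $V_{(s,t]}$ in part a) and
$\hat V_s$ in part b) are unbounded and $1$-Lipschitz. By (\ref{lip}), the
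state space of $X_s$ is therefore $1/\varsigma$-dense in
$[-\varsigma,\infty)$. We claim the following.
\begin{enumerate}
\item[(P)] For each $R>0$, the L\'evy distance between the law of $X_s-y$,
started from $X_r=y$, and the law of $\sqrt{\theta_s-\theta_r}\,\xi$ tends to
$0$, uniformly in $r\le s\le t$ and in the states $y$ with $|y|\le R$.
\end{enumerate}
In part a) this is (\ref{two}) with $I'=(r,s]$, $I''=(s,t]$ and
$\lambda=V_r(n)$. In part b) let the states $y$ at time $r$ and $y'$ at time
$s$ correspond to the levels $l$ and $k$. By (\ref{dual}),
\[
 \pr(X_s\ge y'\,|\,X_r=y)
 =\pr\big(\hat V_r(\hat N_{(r,s]}^{(k)})\le\hat V_r(l)\big)
 =\pr(y-\zeta\ge y'),
\]
where $\zeta:=(\hat V_r(\hat N_{(r,s]}^{(k)})-\hat V_s(k))/\varsigma$. Apply
(\ref{two}) in reversed time with $I'=(r,s]$, $I''=(0,r]$ and
$\lambda=W_s(n)$. It gives $d_W(\zeta,\sqrt{\theta_s-\theta_r}\,\xi)\to0$,
uniformly for $y'$ in bounded sets. Since the states $y'$ become dense, (P)
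follows. Including or excluding endpoints of the intervals shows that (P) also
holds with $r-$ or $s-$ in place of $r$ or $s$.

Fix $\eta>0$ and put $\eps:=\eta^{1/4}$. Choose $0=s_0<\cdots<s_q=t$ with
$q\le1+1/\eta$ and $\theta_{s_j-}-\theta_{s_{j-1}}\le\eta$. By (P) and the
Markov property, we can couple $X$ with a Brownian motion $B$, one increment
after the other, so that $X_s-B(\theta_s)\to0$ in probability at all the times
$s_j-$ and $s_j$.

It remains to bound the oscillations in between. Condition on $X_{s_{j-1}}=y$
with $|y|\le R$. Start $X$ at a time in $[s_{j-1},s_j)$ from any state above
$y+3\eps$, and compare with a start in $[y+2\eps,y+3\eps]$. By monotonicity
and (P), for large $n$ we have $X_{s_j-}>y+\eps$ with probability at least
$1/3$. The same holds in the downward direction. The Markov property at the
first exit time therefore gives
\[
 \pr\Big(\sup_{s_{j-1}\le s<s_j}|X_s-y|>3\eps\Big)
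 \le3\,\pr(|X_{s_j-}-y|>\eps)\le6e^{-\eps^2/(2\eta)}+o(1).
\]
Sum over $j$, and let $n\to\infty$ and then $R\to\infty$. The resulting bound
$6(1+1/\eta)e^{-\eps^2/(2\eta)}$ tends to $0$ with $\eta$, and it also applies
to $B(\theta_s)$. Letting $\eta=\eta_n\to0$ slowly gives
$\sup_{s\le t}|X_s-B(\theta_s)|\to0$ in probability. Brownian scaling
completes the proof.
\end{proof}

\begin{proof} (of Theorem \ref{dust})
Almost surely $\sum_{s\le t}|x^s|<\infty$ for all $t$. By dominated
convergence, $\Sigma(\lambda):=\sum_{s\le t}\chi_s(\lambda)=o(\lambda)$. For an
interval $I\subseteq(0,t]$ put $S_I:=\prod_{s\in I}x_0^s$. For both directions
of time,
\begin{equation}\label{dustflow}
\begin{gathered}
 \lambda S_I\le\lambda V_I'(\lambda)\le V_I(\lambda)
 \le\lambda S_I+\Sigma(\lambda),\\
 |\sigma_I^2(\lambda)-\lambda S_I(1-S_I)|\le3\Sigma(\lambda).
\end{gathered}
\end{equation}
For finite environments the first line follows from $m_x(y)=x_0y+\chi_x(y)$
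and concavity, and the second from the first and (\ref{varid}). The general
case follows by approximation.

Let $0<S_t<1$, the case $S_t=1$ being trivial. By (\ref{dustflow}), uniformly
in $s\le t$, we have $V_s(n)/n\to S_s$, $W_s(n)/n\to1/S_s$ and
\[
 \frac{\gamma_s(n)}n\to S_t^2\Big(\frac1{S_s}-1\Big),\qquad
 \frac{\rho_s^2(n)}n\to1-S_s.
\]
So Theorem \ref{inv} applies. By the mean value theorem,
\[
 V_{(s,t]}(N_s^{(n)})-V_t(n)=V_{(s,t]}'(y_s)\,\big(N_s^{(n)}-V_s(n)\big)
\]
with $y_s$ between $N_s^{(n)}$ and $V_s(n)$. The derivative is at least $S_t$,
so the variables $\sup_{s\le t}|N_s^{(n)}-V_s(n)|/\sqrt n$ are tight. Hence
$\inf_sy_s\to\infty$ and $V_{(s,t]}'(y_s)\to S_t/S_s$ uniformly, in
probability. Brownian scaling gives a). The same argument with
$\hat V_s'\to S_s$ gives b).

Solving the first equation of (\ref{flow}) by variation of constants, in both
directions of time, yields
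\begin{equation}\label{exact}
\begin{split}
 V_t(n)-nS_t&=S_t\sum_{s\le t}\frac{\chi_s(V_{s-}(n))}{S_s},\\
 \frac n{S_t}-W_t(n)&=\frac1{S_t}\sum_{s\le t}S_{s-}\,\chi_s(W_s(n)).
\end{split}
\end{equation}
Each $\chi_s$ is concave and increasing, $nS_t\le V_{s-}(n)\le n$, and
$n\le W_s(n)\le n/S_t$. So both suprema in the theorem lie between
$S_t^2\,\Sigma(n)$ and $S_t^{-2}\,\Sigma(n)$. If $\Xi(\Delta^*)=0$, then
$S_t>0$ almost surely. By Campbell's formula, the mean of
$\exp(-\Sigma(n)/\sqrt n)$ over the environment equals
\[
 \exp\Big(-t\int_\Delta\big(1-e^{-\chi_x(n)/\sqrt n}\big)\,\nu(\dd x)\Big).
\]
This tends to $1$ if and only if (\ref{crit}) holds.
\end{proof}

\subsection{Appendix}
Here we consider a single urn model. Fix $x\in\Delta$ and omit it from the
notation. Let $p$ be the mass of the box hit by one ball, counted as $0$ for
box $0$. For $\lambda>0$ put $y:=\lambda p$ and
\[
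 b:=m'(\lambda)=\me e^{-y},\qquad d:=1-b,\qquad
 u:=\me\Big(e^{-y}\,\frac{1-e^{-y}}y\Big).
\]
Quotients are extended to $0$ by continuity. With this notation
$v=\lambda(u-b^2)$. Omitted arguments are equal to $\lambda$. The lower bound
on $v$ below is a form of \cite[Proposition 4.3]{hj}.

\begin{lemma}\label{urn1}
For all $\lambda>0$,
\begin{gather}
 \max(x_0,b^2)\le u\le b\le m/\lambda,\qquad
 \lambda-m\le\lambda d\le2(\lambda-m),\label{A1}\\
 c\lambda ud\le c\lambda\min(u,d)\le v\le\lambda bd,\qquad|v'|\le3bd.
 \label{A2}
\end{gather}
If $\lambda\ge1$, $k>0$ and $z:=(k-\lambda)/\sqrt\lambda$, then
\begin{equation}\label{A3}
\begin{gathered}
 d(k)\le(1+|z|)\,d,\qquad|m(k)-m-b\cdot(k-\lambda)|\le dz^2,\\
 |v(k)-v|\le C(\sqrt{vd}+d)(1+z^2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $y'$ be an independent copy of $y$ and let
$g(y):=e^{-2y}((e^y-1)/y-1)\ge0$. Then
\[
 u-b^2=\me g(y)+\tfrac12\,\me(e^{-y}-e^{-y'})^2\ge0.
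\]
The bounds $x_0\le u\le b$ are immediate and give $v\le\lambda bd$. The rest
of (\ref{A1}) holds because $m(\cdot)$ and $d(\cdot)$ are nondecreasing and
concave and vanish at $0$.

The product $e^{-y}y^{-1}(1-e^{-y})(1-e^{-y'})$ has mean $ud$. It is at most
$Cg(y)$ if $y\ge1$, at most $Cg(y')$ if $y'\le2$, and at most
$C(e^{-y}-e^{-y'})^2$ otherwise. Hence $\lambda ud\le Cv$. Since
$\max(u,d)\ge\max(b^2,1-b)\ge1/4$, the lower bound in (\ref{A2}) follows. Next,
\[
 v'=2\,\me e^{-2y}-b-b^2+2b\,\me(ye^{-y}).
\]
Here $b^2\le\me e^{-2y}\le b$ and $0\le\me(ye^{-y})\le d$, so $|v'|\le3bd$.

By (\ref{concave}), $|d(s)-d|\le d\,|s-\lambda|/\lambda$ for $s>0$. This gives
the first two bounds in (\ref{A3}). It also gives
$|v'(s)|\le3bd+3d\,|s-\lambda|/\lambda$. Integrating and using
$bd\sqrt\lambda\le C\sqrt{vd}$ yields the third.
\end{proof}

The next lemma shows that the Stein kernel of the urn model is concentrated.
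The kernel is obtained from a martingale covariance formula in the spirit of
Chatterjee \cite{chatterjee}.

\begin{lemma}\label{urn2}
Let $\lambda=k\in\nz$, $Y:=Y(k,x)$ and $X:=Y-\me Y$. There is a function
$\tau\ge0$ of $Y$ such that $\me(XH(Y))=\me(\tau\nabla H(Y))$ for all
functions $H$. Moreover,
\begin{gather*}
 |\me Y-m|\le Cd,\qquad|\me\tau-v|\le Cd,\\
 \var\tau\le C(v+d),\qquad\me(\tau X^2)\le C(v+d)(1+v).
\end{gather*}
\end{lemma}

\begin{proof}
Let ${\cal F}_i$ be generated by the first $i$ balls. Let $p_i$ be the value
of $p$ for ball $i$, and let $I_i$ indicate that this ball is alone in its
group. The variable $Y-I_i$ does not depend on ball $i$. Hence $X=\sum_iD_i$
with $D_i:=\me(I_i|{\cal F}_i)-P_i$, where
\[
 P_i:=\me(I_i|{\cal F}_{i-1})=x_0+\sum_{r\ge1}x_r(1-x_r)^{k-i}\,
 1_{\{\text{balls }1,\ldots,i-1\text{ miss box }r\}}.
\]
Also $H(Y)=H(Y-I_i)+I_i\nabla H(Y)$ and $\me(D_iH(Y-I_i))=0$. On $\{I_i=1\}$
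we have $\me(I_i|{\cal F}_i)=g_i:=(1-p_i)^{k-i}$. So the required identity
holds with
\[
 \tau:=\me(\tilde\tau\,|\,Y),\qquad\tilde\tau:=\sum_{i=1}^kI_i(g_i-P_i).
\]
Taking $H=1_{[l,\infty)}$ shows that $\tau\ge0$, and taking $H(l)=l$ gives
$\me\tau=\me X^2$.

\emph{Preliminary bounds.} Let $q_0:=\me((1+y)e^{-y})$ and
$q_1:=\me(ye^{-y})$. Then $q_1\le q_0\le1$ and $q_1\le d$, and $q_0^2\le Cu$
by Jensen's inequality. By (\ref{A2}),
\begin{equation}\label{qq}
 q_0q_1+\me(ye^{-2y})\le C\min(u,d)\le Cv/k.
\end{equation}
Let $\beta_l:=\me(p^l(1-p)^{k-1})$ and $\beta:=\beta_0=\me P_i$. Then
\[
 \beta\le Cq_0,\qquad1-\beta\le Cd,\qquad k\beta_1\le Cq_1,\qquad
 k^2\beta_2\le Cd.
\]
The probability that several distinct boxes are all missed is at most the
product of the individual probabilities. Expanding the powers of $P_i$
therefore gives $\var P_i\le\beta_1$ and
$\me P_i^3\le\beta^3+3\beta\beta_1+\beta_2$.

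\emph{The means.} Put $G:=(1-(1-p)^k)/p\le k\min(1,1/y)$. Then $\me Y=\me G$
and $\sum_i\me(I_ig_i)=\me((1-p)^{k-1}G)$. From
$0\le e^{-y}-(1-p)^k\le Cpye^{-y}$ we get
\[
 \Big|G-\frac{1-e^{-y}}p\Big|+k\,\big|(1-p)^{k-1}-e^{-y}\big|\le C(1-e^{-y}).
\]
Hence $\me Y=m+O(d)$, $\sum_i\me(I_ig_i)=ku+O(d)$ and $k\beta^2=kb^2+O(d)$.
As $\me(I_iP_i)=\me P_i^2=\beta^2+O(\beta_1)$, it follows that
$\me\tau=v+O(d)$.

\emph{The variance.} With $f_i:=g_i-\beta$ write
\[
 \tilde\tau=\sum_iI_if_i-\sum_iI_i(P_i-\beta).
\]
We have $\me(I_i(P_i-\beta)^2)=\me(P_i(P_i-\beta)^2)\le\me P_i^3-\beta^3$. By
Minkowski's inequality and (\ref{qq}), the second sum has second moment at
most $k^2(3\beta\beta_1+\beta_2)\le C(v+d)$.

In the first sum, $f_i$ is a function of $p_i$ with $|f_i|\le1$. The bound
$f_i^2\le g_i+\beta^2$ gives $\sum_i\me(I_if_i^2)\le Cku$. The bound
$f_i^2\le(1-g_i)+(1-\beta)$ gives $\sum_i\me(I_if_i^2)\le Ckd$. So the
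variances of the terms add up to at most $Cv$.

For $i\ne j$ condition on the boxes of the balls $i$ and $j$. Write
$p,p',y,y'$ for their values of $p$ and $y$, and let $w:=(1-p)(1-p')$. The
conditional mean of $I_iI_j$ is $0$ if the two balls share a box $r\ge1$, and
it is $(w-pp')^{k-2}$ otherwise. On the other hand,
$\me(I_if_i)\,\me(I_jf_j)=\me(f_if_jw^{k-1})$. Shared boxes contribute at most
$\me(p(1-p)^{2k-2})\le Ck^{-1}\me(ye^{-2y})$ to the absolute value of the
covariance. In the other case
\begin{align*}
 |(w-pp')^{k-2}-w^{k-1}|&\le(k-2)pp'w^{k-3}+(p+p')w^{k-2}\\
 &\le Ck^{-1}(yy'+y+y')e^{-y-y'},
\end{align*}
where the first term is absent for $k=2$. The last expression has mean at most
$Cq_0q_1/k$. By (\ref{qq}), each covariance is therefore $O(v/k^2)$. Thus
$\var\tau\le\var\tilde\tau\le C(v+d)$.

\emph{The mixed moment.} Let $s:=\me(\tau X^2)$. The identity with
$H(Y)=X^3$ gives $\me X^4=\me(\tau(3X^2-3X+1))\le5(s+\me\tau)$. Hence
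\[
 s\le(\me\tau)^2+\sqrt{\var\tau\cdot\me X^4}
 \le(\me\tau)^2+\tfrac52\var\tau+\tfrac12(s+\me\tau).
\]
So $s\le2(\me\tau)^2+\me\tau+5\var\tau\le C(v+d)(1+v)$.
\end{proof}

\end{document}
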